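\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\mrm}{\mathrm}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\CK}{\mathbb{C}_K}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfO}{\mathfrak{O}_{\alpha}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\vphi}{\varphi}
\newcommand{\whR}{\widehat{\mathcal{R}}}
\newcommand{\RK}{\mathcal{R}_{K_0}}
\newcommand{\Ac}{A_{\mrm{cris}}}
\newcommand{\Bc}{B^+_{\mrm{cris}}}
\newcommand{\Bd}{B^+_{\mrm{dR}}}
\newcommand{\Gp}{G_{\underline{\pi}}}
\newcommand{\Kp}{K_{\underline{\pi}}}
\newcommand{\WF}{W(\mrm{Fr}R)}
\newcommand{\KE}{K(\!(E)\!)}
\newcommand{\ku}{k(\!(\bar u)\!)}
\newcommand{\Modc}{\mrm{Mod}^{r,\hat{G},\mrm{cris}}_{\mfS}}
\newcommand{\Repc}{\mrm{Rep}^{r,\mrm{cris}}_{\Zp}(G)}
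\newcommand{\Rept}{\mrm{Rep}^{r,\mrm{cris}}_{\mrm{tor}}(G)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A direct construction of crystalline $(\vphi,\hat{G})$-modules
for iterate extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ozeki classified lattices in crystalline representations by
$(\vphi,\hat G)$-modules attached to a Frobenius iterate extension.
We give a short proof, in which the Kisin module of a lattice is obtained
from its period matrix by column operations and a compactness argument.
The proof uses no slope filtrations, no prisms, and no earlier existence or
full faithfulness theorem for Kisin modules. It also removes Ozeki's
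condition (P). As an application, we recover his full faithfulness theorems
for torsion crystalline representations under weaker hypotheses.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, let $K$ be a totally
ramified extension of $K_0=W(k)[1/p]$ of finite degree $e$, and put
$G=\mrm{Gal}(\overline K/K)$. Fix an integer $r\ge 0$, a polynomial
$f(u)=u^p+a_{p-1}u^{p-1}+\cdots+a_1u$ with $a_1,\dots,a_{p-1}\in p\Zp$,
a uniformizer $\pi=\pi_0$ of $K$, and elements $\pi_n\in\overline K$ with
$f(\pi_{n+1})=\pi_n$. These elements generate the {\it $f$-iterate
extension} $\Kp$ of $K$, whose absolute Galois group we call $\Gp$.

For $f(u)=u^p$, Kisin \cite{Kis} attached a $\vphi$-module over
$\mfS=W(k)[\![u]\!]$ to each lattice in a crystalline representation, and
Liu \cite{Li2} turned this into a classification by adding a Galois action.
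Cais and Liu \cite{CL1} constructed Kisin modules for general $f$.
Building on their work, Ozeki proved the following theorem, the main result
of \cite{Oz2}, under the hypotheses $v_p(a_1)>\max\{r,1\}$ and
\begin{itemize}
\item[(P)] no $\vphi^n(f(u)/u)$, $n\ge 0$, is a power of the minimal
polynomial of $\pi$ over $K_0$.
\end{itemize}
Our purpose is to give a simpler proof, which needs only $v_p(a_1)>r$.
The two categories of $(\vphi,\hat G)$-modules in the statement are recalled
in Section \ref{sec:def}.

\begin{theorem}[= Theorem \ref{MT}]\label{intro1}
If $v_p(a_1)>r$, then $\Modc={}'\Modc$, and the functor $\hat T$ is an
anti-equivalence from this category to the category $\Repc$ of $G$-stable
lattices in crystalline representations with Hodge--Tate weights in $[0,r]$.
\end{theorem}

The quasi-inverse is explicit. Let $E=E(u)$ be an Eisenstein polynomial for
$\pi$, let $\mfO=\mfS[\![E^p/p]\!][1/p]$, and let
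$D=(B_{\mrm{cris}}\otimes T^\vee)^G$. The Kisin module of a lattice $T$ is
\begin{equation}\label{formula}
\mfM(T)=\bigl(W(R)\otimes_{\Zp}T^\vee\bigr)\cap
\bigl(\mfO[1/E]\otimes_{K_0}D\bigr)
\ \subset\ B_{\mrm{dR}}\otimes_{\Zp}T^\vee .
\end{equation}
The one serious point is that this intersection has full rank. To see this,
start with a basis of $D$, divide by $E$ as far as column operations permit,
apply $\vphi$, and repeat. If the coordinates lie in $W(R)[\![E^m/p]\!]$,
then a division lowers $m$ by one, while $\vphi$ multiplies $m$ by $p$.
So $m$ tends to infinity, and a limit point has coordinates in $W(R)$.
This is Proposition \ref{key}.

The proof in \cite{Oz2} takes from \cite{CL1} both the existence of Kisin
modules and the full faithfulness of their \'etale realization. The former
rests on Kisin's theory and Kedlaya's slope filtration theorem, and the
latter is the source of (P). That proof then adjusts the lattice and
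estimates $\vphi^n(gu-u)/(gu-u)$ by a polynomial expansion. Formula
\eqref{formula} and Proposition \ref{key} replace all of these steps.
The later classifications of Gao \cite{Ga}, Bhatt--Scholze \cite{BS} and
Du--Liu \cite{DL} also rest on slope theory, directly or through \cite{Kis}.
For Theorem \ref{intro1} we use only Fontaine's basic theory of period
rings, Lang's theorem, and the facts about $\Kp$ listed in
Section \ref{sec:basic}.

Several of our ingredients have predecessors. For $f(u)=u^p$, Genestier and
Lafforgue \cite{GL} avoided slope theory by iterating Frobenius pullback and
modification along $E$. They start from a weakly admissible module, which is
a harder problem. We use the same kind of iteration, but we have the period
matrix at our disposal, and boundedness then follows from Cramer's rule.
Rings of the form $\mfS[\![E^m/p]\!]$ are used for descent to $\mfS$ in
\cite{CL2}, and our passage to the limit is the argument of Chevalley's
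lemma \cite{Ch}. Guo \cite{Gu} has a different closed formula for Kisin
modules, in terms of a prismatic period ring. In Section \ref{sec:image},
the matrix $Y$ comes from \cite[Lemma 4.5.6]{CL1} and the idea for proving
Galois invariance comes from \cite[Lemma 3.15]{Oz2}. We give proofs of all
that we use from these arguments.

The construction of $\mfM(T)$ needs no hypothesis on $f$. This leads to a
short proof of Ozeki's torsion theorems \cite[Theorems 4.1 and 4.2]{Oz2},
with fewer assumptions. The integer $n_f$ is defined in
Section \ref{sec:tor}. The case $f(u)=u^p$ is due to \cite{Oz1}, where its
earlier history is described.

\begin{theorem}[= Theorem \ref{FFT}]
Restriction to $\Gp$ is fully faithful on torsion crystalline
representations with Hodge--Tate weights in $[0,r]$ in each of the following
cases.
\begin{itemize}
\item[{\rm (a)}] $r=1$ and $v_p(a_1)>1$.
\item[{\rm (b)}] $gu\in uW(R)$ for all $g\in G$, no iterate of $f$ vanishes
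at $\pi$, and $e(r-1)<n_f(p-1)/p$.
\end{itemize}
\end{theorem}

\noindent
{\bf Notation:} Vectors are columns unless we say otherwise. Ring
homomorphisms are applied to matrices entry by entry, and a bar over an
element or a matrix denotes reduction modulo $p$. The cyclotomic character
has Hodge--Tate weight $1$. The case $p=2$ is allowed throughout.

\section{Preliminary}

\subsection{Basic notation}\label{sec:basic}

Let $\CK$ be the completion of $\overline K$, let
$R=\varprojlim\cO_{\overline K}/p$ with its usual valuation $v_R$, and write
$A=W(R)$. Let $\theta\colon A\to\cO_{\CK}$ and $\nu\colon A\to W(\bar k)$ be
the canonical maps. Let $E\in W(k)[u]$ be the minimal polynomial of $\pi$,
multiplied by a unit so that $E(0)=p$.

By \cite[Sections 2.1 and 2.3]{CL1}, there is a $W(k)$-algebra embedding
$\mfS\subset A^{\Gp}$ such that
\[
\bar u=(\pi_n\bmod p)_n,\qquad \vphi(u)=f(u),\qquad \theta(u)=\pi,\qquad
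\nu(u)=0,\qquad \ker\theta=EA .
\]
The extension $\Kp/K$ is totally wildly ramified, and the action of $\Gp$ on
the separable closure $\ku^{\mrm{sep}}\subset\mrm{Fr}R$ identifies $\Gp$
with the absolute Galois group of $\ku$
(\cite{Wi}, \cite[Lemmas 3.1.1 and 3.2.1]{CL1}).

We use Fontaine's rings as in \cite{Fo2}. The ring $A$ is $(p,E)$-adically
complete, $\Ac$ is the $p$-adic completion of $A[E^i/i!\,;\,i\ge1]$, and
$\Bc=\Ac[1/p]$ embeds in the complete discrete valuation ring $\Bd$, which
has uniformizer $E$. We have $A\cap E^m\Bd=E^mA$, and hence
\begin{equation}\label{cap}
\textstyle\bigcap_m(A+E^m\Bd)=A .
\end{equation}
By Hensel's lemma, the $E$-adic closure of $\mfS[1/p]$ in $\Bd$ is
$K[\![E]\!]$. Since $\nu(E)=p$, the map $\nu$ extends to
$\Bc[1/E]\to W(\bar k)[1/p]$. The elements $x\in\Bc$ with $\vphi(x)=px$ and
$\theta(x)=0$ form the line $\Qp t$, where $t$ is the cyclotomic period
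\cite[5.3.7]{Fo2}. It is a uniformizer of $\Bd$.

\bigskip\noindent
{\bf Period matrices.}
Let $T$ be a free $\Zp$-representation of $G$ of rank $d$. A basis of
$T^\vee$ identifies $B\otimes_{\Zp}T^\vee$ with $B^d$ for each period ring
$B$. We write the diagonal action as $g\cdot x=\rho(g)g(x)$, where
$\rho(g)\in GL_d(\Zp)$.

Suppose that $T[1/p]$ is crystalline with Hodge--Tate weights
$r_1,\dots,r_d$, and put $h=\sum r_i$. A {\it period matrix} of $T$ is a
matrix $P\in GL_d(B_{\mrm{cris}})$ whose columns form a $K_0$-basis of
$D=(B_{\mrm{cris}}\otimes T^\vee)^G$. We recall three standard facts
\cite{Fo2,Fo3}.
\begin{itemize}
\item[(F1)] $\vphi(P)=PF$ with $F\in GL_d(K_0)$, and
$\det P\in W(\bar k)[1/p]^\times t^h$. In particular $v_p(\det F)=h$.
\item[(F2)] For some $H\in GL_d(K)$, the matrix
$P_0=PH\,\mrm{diag}(E^{-r_1},\dots,E^{-r_d})$ lies in $GL_d(\Bd)$. Thus the
$E^{r_i}$ are the elementary divisors of $P$ over $\Bd$.
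\item[(F3)] If all $r_i\ge0$, then $P\in M_d(\Bc)$.
\end{itemize}
Here (F1) comes from the description of crystalline characters, (F2) is the
de Rham comparison in a basis adapted to the filtration, and (F3) follows
from $\vphi(D)=D$ and \cite[5.3.7]{Fo2}.

Put $\Delta=\theta(P_0)K^d$. It is a $K$-form of $\CK^d$, so vectors in
$\Delta$ are independent over $K$ if and only if they are independent over
$\CK$. By (F2),
\begin{equation}\label{Delta}
\theta\bigl(P\,\KE^d\cap(\Bd)^d\bigr)=\theta\bigl(P_0K[\![E]\!]^d\bigr)
=\Delta .
\end{equation}

\subsection{Kisin modules}

A {\it Kisin module of height $r$} is a finite free $\mfS$-module $\mfM$
with a $\vphi$-semi-linear endomorphism whose linearization has cokernel
killed by $E^r$. In a basis, $\vphi$ is given by a matrix $C\in M_d(\mfS)$
with $E^rC^{-1}\in M_d(\mfS)$. The material of this subsection is classical;
see \cite{Fo1,Li1}.

\begin{lemma}\label{Lang}
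Let $C\in M_d(A)$ be invertible over $\WF$. There is $Q\in GL_d(\WF)$ with
$\vphi(Q)=QC$. Any such $Q$ has entries in $A$, and its rows form a
$\Zp$-basis of the module of row vectors $x$ over $A$ with $\vphi(x)=xC$.
\end{lemma}

\begin{proof}
Since $\mrm{Fr}R$ is algebraically closed, $Q$ exists by Lang's theorem
(see \cite[A.1.2]{Fo1}). Given $n$, choose $0\ne y\in R$ such that
$[y]Q\bmod p^n$ has entries in $W_n(R)$. The same then holds for
$[y^{1/p}]Q=\vphi^{-1}([y]QC)$, hence for every $[y^{1/p^i}]Q$, and hence
for $Q$. Finally, $\vphi(x)=xC$ means that $xQ^{-1}$ is fixed by $\vphi$,
that is, has entries in $\Zp$.
\end{proof}

Taking $C=E$, we obtain $\mft\in A\smallsetminus pA$ with
$\vphi(\mft)=E\mft$. We have $v_R(\bar E)=1$ and $v_R(\bar\mft)=1/(p-1)$.
If $C$ is the matrix of a Kisin module of height $r$, then the lemma also
applies to the transposes of $E^rC^{-1}$ and $\mft^rQ^{-1}$. It gives
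\begin{equation}\label{inverse}
\mft^rQ^{-1}\in M_d(A).
\end{equation}

\subsection{Some subrings of $\Bc$}

For $m\ge p$, the element $E^m/p$ is topologically nilpotent in $\Ac$. Put
\[
A_m=A[\![E^m/p]\!],\qquad S=\mfS[\![E^p/p]\!],\qquad \mfO=S[1/p],
\]
where double brackets denote the image of the power series ring in $\Ac$.
Clearly $A_{m+1}\subset A_m\subset A+E^m\Bd$ and $\mfO\subset K[\![E]\!]$.
The ring $S$ is complete, local and noetherian, with maximal ideal
$\mfn=(p,u,E^p/p)$ and residue field $k$, and $u^{ep}\in pS$.

Write $\vphi(E)=E^p+p\delta$ with $\delta\in\mfS$. Since
$\delta(0)=1-p^{p-1}$, we have $\vphi(E)/p\in S^\times$. Hence $\vphi$
extends to $\Bc[1/E]\to\Bc$, and
\[
\vphi(S)\subset S,\qquad \vphi(\mfn)\subset(p,u)S,\qquad
\vphi(\mfO[1/E])\subset\mfO .
\]
Also $\vphi^n(u)\in(p,u)^{n}\mfS$, so $\vphi^n(u)\to0$ $p$-adically in $S$.
The product $\lambda=\prod_{n\ge1}(\vphi^n(E)/p)$ therefore converges in
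$S^\times$. The element $\lambda E\mft$ is killed by $\theta$ and by
$\vphi-p$, so
\begin{equation}\label{t}
t\in\Qp^\times\,\lambda E\mft .
\end{equation}
In particular, $\mft$ is a unit of $\Bd$.

\begin{lemma}\label{rings}
$(1)$ $\vphi(\Ac)\subset A_p$ and $\vphi(A_m)\subset A_{pm}$.

\noindent
$(2)$ If $m>p$, $x\in A_m$ and $\theta(x)=0$, then $x/E\in A_{m-1}$.

\noindent
$(3)$ $A\cap\KE=\mfS$ and $A_p\cap\KE=S$.
\end{lemma}

\begin{proof}
(1) An element of $\Ac$ has the form $\sum b_iE^i/i!$ with $b_i\to0$
$p$-adically in $A$. Its image under $\vphi$ is
$\sum\vphi(b_i)(p^i/i!)(E^p/p+\delta)^i\in A_p$. Next,
$\vphi(E^m/p)=E^{pm}/p+\gamma$ with $\gamma\in(p,E)A$, and the substitution
$X\mapsto X+\gamma$ is defined on $A[\![X]\!]$.

(2) Write $x=b+(E^m/p)y$ with $b\in A$ and $y\in A_m$. Then $\theta(b)=0$,
so $b\in EA$.

(3) Put $\epsilon_j=E^j/p^{\lfloor j/p\rfloor}$, so that $A_p$ and $S$
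consist of the sums $\sum b_j\epsilon_j$ with $b_j\in A$ and $b_j\in\mfS$,
respectively. Suppose that $x=\sum_{j\ge n}b_j\epsilon_j$ lies in $\KE$,
with $b_j\in A$. Then
$\theta(b_n)=\theta(x/\epsilon_n)\in\cO_{\CK}\cap K=\cO_K$, so
$b_n\in s_n+EA$ for some $s_n\in\mfS$. As
$E\epsilon_n\in\mathbb{Z}\epsilon_{n+1}$, the element $x-s_n\epsilon_n$ has
the same form with $n+1$ in place of $n$. By induction
$x=\sum s_j\epsilon_j\in S$. The same argument with $\epsilon_j=E^j$ proves
the first equality.
\end{proof}

Part (1) of the next lemma is due to Liu \cite{Li3,Li4} and, in this
generality, to Ozeki \cite[Section 4.6]{Oz2}.

\begin{lemma}\label{divide}
Let $a\in A$ satisfy $v_R(\bar a)\le1$; for instance, $a=E$ or $a=\mft$.
Let $x\in\Bc$.

\noindent
$(1)$ If $ax\in A$, then $x\in A$.

\noindent
$(2)$ If $ax\in A_p$, then $px\in A_p$.
\end{lemma}

\begin{proof}
By hypothesis we can write $E=ab+pc$ with $b,c\in A$.

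(1) Since $\bar a\ne0$ in the domain $R$, the ring $A/aA$ is $p$-torsion
free and $p$-adically complete. In it, $E=pc$ has divided powers. So
$A\to A/aA$ extends to $\Bc\to(A/aA)[1/p]$, which shows that
$A\cap a\Bc=aA$. Now cancel $a$.

(2) Write $ax=\Phi(E^p/p)$ with $\Phi\in A[\![X]\!]$, and put
$\gamma=cE^{p-1}$. Then $\Phi(X)-\Phi(\gamma)$ is divisible by $X-\gamma$ in
$A[\![X]\!]$, and $E^p/p-\gamma=abE^{p-1}/p$. Thus $ax=\Phi(\gamma)+ay$ with
$\Phi(\gamma)\in A$ and $py\in A_p$. By (1), $x-y\in A$.
\end{proof}

\begin{lemma}\label{gu}
$(1)$ If $v_p(a_1)>r$, then $\vphi^n(u)/p^{nr}\to0$ $p$-adically in $\mfO$.

\noindent
$(2)$ For $z\in\mfO[1/E]$ and $g\in G$, we have
$g\vphi(z)-\vphi(z)\in\vphi(gu-u)\Bc$.
\end{lemma}

\begin{proof}
(1) The ratio $\vphi^{n+1}(u)/\vphi^n(u)$ lies in $a_1+\vphi^n(u)\mfS$,
hence in $p^{r+1}S$ for large $n$.

(2) An element $z\in S$ is a power series over $W(k)$ in $u$ and $E^p/p$.
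So $gz-z$ lies in the ideal of $\Ac$ generated by $gu-u$ and
$(g(E)^p-E^p)/p$, and thus in $(gu-u)\Bc$. Applying $\vphi$, we see that the
ring homomorphisms $g\vphi,\vphi\colon\mfO[1/E]\to\Bc/\vphi(gu-u)\Bc$ agree
on $S$. Therefore they are equal.
\end{proof}

\section{Lattices in crystalline representations}

\subsection{$(\vphi,\hat G)$-modules}\label{sec:def}

We recall the definitions of \cite[Section 3.1]{Oz2}. Let $\hat G$ be the
Galois group over $K$ of the Galois closure of $\Kp$. Fix any
$K_0$-subalgebra $\RK$ of $\Bc$ which contains $\mfO$, is stable under
$\vphi$ and $G$, and on which $G$ acts through $\hat G$. Put
$\whR=\RK\cap A$.

\begin{definition}
A {\it $(\vphi,\hat G)$-module $\hat\mfM$ of height $r$} is a Kisin module
$\mfM$ of height $r$ with a semi-linear action of $\hat G$ on
$\whR\otimes_{\vphi,\mfS}\mfM$. The action must commute with $\vphi$, the
group $\Gp$ must fix $1\otimes\mfM$, and the induced action of $G$ on
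$A\otimes_{\vphi,\mfS}\mfM$ must be continuous for the weak topology.
We put
\[
\hat T(\hat\mfM)=\mrm{Hom}_{\whR,\vphi}(\whR\otimes_{\vphi,\mfS}\mfM,A),
\qquad (g\ell)(x)=g(\ell(g^{-1}x)).
\]
\end{definition}

\begin{definition}
For $g\in G$ and $\alpha_g\in\Bc$, consider the condition
\begin{equation}\label{cris}
g(1\otimes x)-1\otimes x\in\alpha_g(\Bc\otimes_{\vphi,\mfS}\mfM)
\quad\text{for all }x\in\mfM .
\end{equation}
Among $(\vphi,\hat G)$-modules of height $r$, the full subcategory $\Modc$
is defined by requiring \eqref{cris} for every $g$ with
$\alpha_g=\vphi(gu-u)$. The full subcategory ${}'\Modc$ is defined by
requiring \eqref{cris} for every $g$ with some $\alpha_g$ such that
$\vphi^n(\alpha_g)/p^{nr}\to0$ $p$-adically.
\end{definition}

Let $\hat\mfM$ be a $(\vphi,\hat G)$-module and $T=\hat T(\hat\mfM)$.
Evaluation defines a natural map
\[
\hat\iota\colon\whR\otimes_{\vphi,\mfS}\mfM\to A\otimes_{\Zp}T^\vee
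\]
which commutes with $\vphi$ and $G$. Define the $\mfS$-linear,
$\vphi$-equivariant map $\iota\colon\mfM\to A\otimes_{\Zp}T^\vee$ by
$\vphi(\iota(x))=\hat\iota(1\otimes x)$.

Choose a basis of $\mfM$, with Frobenius matrix $C$, and take $Q$ as in
Lemma \ref{Lang}. By that lemma, the rows of $\vphi(Q)$ form a basis of $T$.
In these bases, $\iota$ and $\hat\iota$ have matrices $Q$ and $\vphi(Q)$, so
both are injective. The matrix $X_g$ of $g$ on
$\whR\otimes_{\vphi,\mfS}\mfM$ satisfies
\begin{equation}\label{Xg}
\rho(g)\,g(\vphi(Q))=\vphi(Q)X_g .
\end{equation}
Since $Q$ is invertible over $\WF$, this equation shows that $\rho$ is
continuous exactly when $g\mapsto X_g$ is weakly continuous.

\subsection{Main results}

\begin{theorem}[{cf.\ \cite[Theorem 3.8]{Oz2}}]\label{MT}
Assume that $v_p(a_1)>r$.

\noindent
$(1)$ $\Modc={}'\Modc$.

\noindent
$(2)$ $\hat T$ is an anti-equivalence from $\Modc$ to $\Repc$.
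\end{theorem}

For $T\in\Repc$, define $\mfM(T)$ by \eqref{formula}. It is contravariant in
$T$. In terms of a period matrix,
\[
\mfM(T)=A^d\cap P\,\mfO[1/E]^d .
\]
This is a $\vphi$-stable $\mfS$-module on which $\Gp$ acts trivially.
We shall prove the following.

\begin{theorem}\label{MT2}
$(1)$ Assume that $v_p(a_1)>r$, and let $\hat\mfM\in{}'\Modc$. Then
$T=\hat T(\hat\mfM)$ lies in $\Repc$, and $\iota(\mfM)=\mfM(T)$.

\noindent
$(2)$ Let $T\in\Repc$, with no assumption on $a_1$. Then $\mfM(T)$ is a
Kisin module of height $r$, and the map
\[
\whR\otimes_{\vphi,\mfS}\mfM(T)\to A\otimes_{\Zp}T^\vee,\qquad
a\otimes x\mapsto a\vphi(x),
\]
is injective with $G$-stable image. The resulting action defines an object
$\hat\mfM(T)$ of $\Modc$, and the induced map $T\to\hat T(\hat\mfM(T))$ is an
isomorphism.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{MT}, granting Theorem \ref{MT2}]
By Lemma \ref{gu} (1), $\vphi^{n+1}(u)/p^{nr}$ tends to $0$, and so does its
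image under $g$. Hence $\Modc\subset{}'\Modc$. For $\hat\mfM\in{}'\Modc$,
the map $\iota$ is a natural isomorphism
$\hat\mfM\simeq\hat\mfM(\hat T(\hat\mfM))$; it respects the Galois actions
because $\hat\iota$ does. Its target lies in $\Modc$, which proves (1).
Together with $T\simeq\hat T(\hat\mfM(T))$, this isomorphism also
proves (2).
\end{proof}

\subsection{Essential image of $\hat T$}\label{sec:image}

\begin{proof}[Proof of Theorem \ref{MT2} (1)]
Take $C$ and $Q$ as in Section \ref{sec:def}. Note that $\det C$ is a unit
of $\mfS$ times a power of $E$. Put
\[
\Pi_n=\vphi(C)\cdots\vphi^n(C),\qquad
\Gamma_n=\nu(\Pi_n)^{-1}\in p^{-nr}M_d(W(k)),\qquad Y_n=\Pi_n\Gamma_n .
\]
Then
\[
Y_{n+1}-Y_n=\Pi_n\,\vphi^{n+1}(C-\nu(C))\,\Gamma_{n+1}
\in\vphi^{n+1}(u)p^{-(n+1)r}M_d(\mfS).
\]
By Lemma \ref{gu} (1), $Y_n$ converges to some $Y\in M_d(\mfO)$. Since
$\vphi(E)/p\in S^\times$, each $\det Y_n$ lies in $S^\times$, and so does
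$\det Y$.

Put $P=\vphi(Q)Y$. It is the limit of
$P_n=\vphi(Q)Y_n=\vphi^{n+1}(Q)\Gamma_n$. By \eqref{cris} we have
$g\cdot\vphi(Q)-\vphi(Q)=\alpha_g\Xi_g$ for some $\Xi_g\in M_d(\Bc)$.
The matrices $\vphi^n(\Xi_g)$ are bounded, so
\[
g\cdot P_n-P_n=\vphi^n(\alpha_g)\,\vphi^n(\Xi_g)\,\Gamma_n\longrightarrow0 .
\]
Thus the columns of $P$ are $d$ independent $G$-invariant vectors in
$\Bc\otimes T^\vee$. Hence $T[1/p]$ is crystalline with period matrix
$P=QCY$. The matrix $Y$ is invertible over $\Bd$, and so is $Q$, by
\eqref{inverse} and \eqref{t}. So $P$ and $C$ have the same elementary
divisors, and the Hodge--Tate weights lie in $[0,r]$ by (F2).

As $CY\in GL_d(\mfO[1/E])$, we have $\mfM(T)=A^d\cap Q\,\mfO[1/E]^d$. This
contains $\iota(\mfM)=Q\mfS^d$. Conversely, suppose that $Qz\in A^d$ and
$E^nz\in\mfO^d$. Then $\mft^rz\in A^d$ by \eqref{inverse}, so $E^nz\in A^d$
by Lemma \ref{divide} (1). Since $z\in(\Bd)^d$, it follows that $z\in A^d$.
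By Lemma \ref{rings} (3), $z\in\mfS^d$.
\end{proof}

\subsection{Essential surjectivity of $\hat T$}

Fix $T\in\Repc$, with $P$, $F$, $h$ and $\Delta$ as in
Section \ref{sec:basic}.

\begin{proposition}\label{key}
There is $U\in GL_d(\mfO)$ such that $PU\in M_d(A)$.
\end{proposition}

\begin{proof}
By (F3), Lemma \ref{rings} (1) and the equation $P=\vphi(P)F^{-1}$, the
entries of $P$ lie in $A_m[1/p]$ for every $m$. Multiplying $P$ by a power
of $p$, we may assume that $P\in M_d(A_{m_0})$, where $m_0=2h+p$.

\medskip\noindent
{\bf Step 1.} {\it For each $m\ge m_0$ there is $U_m\in M_d(\mfO)$ with
$\det U_m\in S^\times$ and $PU_m\in M_d(A_m)$.}

Take $U_{m_0}=I_d$, and suppose that $U_m$ is given. Starting from
$Z_0=U_m$, we construct $Z_0,\dots,Z_h\in M_d(\mfO[1/E])$ with
\[
\det Z_j\in E^{-j}S^\times,\qquad PZ_j\in M_d(A_{m-j}).
\]
Let $j<h$, and let $x_1,\dots,x_d$ be the columns of $PZ_j$. Their
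determinant has valuation $h-j>0$ in $\Bd$. So the vectors $\theta(x_i)$ are
dependent over $\CK$, and by \eqref{Delta} they are dependent over $K$.
Divide a relation by a coefficient of least valuation and lift it to $\mfS$.
This gives an index $i$ and elements $s_l\in\mfS$ such that $\theta$ kills
$x=x_i+\sum_{l\ne i}s_lx_l$. By Lemma \ref{rings} (2),
$x/E\in A_{m-j-1}^d$. The column operation which replaces $x_i$ by $x/E$
defines $Z_{j+1}$.

Now put $U_{m+1}=F\vphi(Z_h)\in M_d(\mfO)$. Its determinant lies in
$p^h\vphi(E)^{-h}S^\times=S^\times$. Moreover $PU_{m+1}=\vphi(PZ_h)$ has
entries in $A_{p(m-h)}$, and $p(m-h)\ge2m-2h>m$.

\medskip\noindent
{\bf Step 2.} {\it There is $c\ge0$ such that $p^cU_m\in M_d(S)$ for all
$m$.}

By Cramer's rule, $(\det P)U_m=\mrm{adj}(P)\,PU_m\in M_d(A_p)$. By (F1) and
\eqref{t}, $\det P$ is a unit of $A_p$ times $p^b(E\mft)^h$, for some
integer $b$. Applying Lemma \ref{divide} (2) $2h$ times, we get
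$p^{b+2h}U_m\in M_d(A_p)$. By Lemma \ref{rings} (3), this matrix lies in
$M_d(S)$.

\medskip\noindent
{\bf Step 3.} {\it Passage to the limit.}

Put $M=M_d(S)$, and consider the decreasing sequence of $\mfS$-submodules
\[
\Lambda_m=\{V\in M\mid PV\in M_d(A+E^m\Bd)\}.
\]
We have $p^cU_m\in\Lambda_m$. Since $\Lambda_m\supset(E^p/p)^mM$, the
quotient $M/\Lambda_m$ is a finite $\mfS$-module, in which the image of
$\mfn^{i+m}M$ lies in $(p,u)^i(M/\Lambda_m)$. By Krull's intersection
theorem, $\Lambda_m$ is $\mfn$-adically closed.

For each $j$, the $\mfS$-module $M/\mfn^jM$ has finite length. So
$\Lambda_m+\mfn^jM$ is independent of $m$ for large $m$; call it $\Omega_j$.
Then $\Omega_j=\Omega_{j+1}+\mfn^jM$. By completeness, every element of
$\Omega_j$ is congruent modulo $\mfn^jM$ to an element of
$\bigcap_i\Omega_i$. This intersection equals $\bigcap_m\Lambda_m$, because
the $\Lambda_m$ are closed.

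Since $\vphi(\mfn)\subset(p,u)S$ and $u^{ep}\in pS$, we can fix $j$ with
$\vphi(\mfn^j)\subset p^{cd+1}S$. Choose $m$ with $p^cU_m\in\Omega_j$, and
then $V\in\bigcap_i\Lambda_i$ with $V\equiv p^cU_m\bmod\mfn^jM$. By
\eqref{cap}, $PV\in M_d(A)$. Also
\[
\det\vphi(V)\equiv p^{cd}\vphi(\det U_m)\pmod{p^{cd+1}S},
\]
so $\det\vphi(V)\in p^{cd}S^\times$. Thus $U=F\vphi(V)$ lies in
$GL_d(\mfO)$, and $PU=\vphi(PV)\in M_d(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2} (2)]
Write $\mfM=\mfM(T)$. As $E$ and $p$ are units of $\mfO[1/E]$, we have
\begin{equation}\label{sat}
\mfM\cap EA^d=E\mfM,\qquad \mfM\cap pA^d=p\mfM .
\end{equation}

\noindent
{\bf Step 1.} {\it $\mfM$ is free of rank $d$.}

By \eqref{sat} and \eqref{Delta}, $\theta$ embeds $\mfM/E\mfM$ in
$\Delta\cap\cO_{\CK}^d$, a bounded $\cO_K$-submodule of $\Delta$. So
$\mfM/E\mfM$ is free over $\cO_K$ of rank at most $d$. Lifts of a basis
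generate $\mfM$, because $\mfS$ is $E$-adically complete and $\mfM$ is
$E$-adically separated. By Proposition \ref{key}, $\mfM$ spans
$P\,\mfO[1/E]^d$ over $\mfO[1/E]$. Hence there are exactly $d$ lifts, they
form a basis of $\mfM$, and the matrix $Q\in M_d(A)$ having them as columns
satisfies
\[
Q=PZ,\qquad Z\in GL_d(\mfO[1/E]).
\]
The columns of $\theta(Q)$ are $K$-independent vectors of $\Delta$, so
$Q\in GL_d(\Bd)$.

\medskip\noindent
{\bf Step 2.} {\it $\mfM$ has height $r$.}

Write $\vphi(Q)=QC$ with $C\in M_d(\mfS)$. Then
\begin{equation}\label{QC}
\vphi(Q)=QC=PF\vphi(Z),\qquad F\vphi(Z)\in GL_d(\mfO).
\end{equation}
So $C$ and $P$ have the same elementary divisors over $\Bd$. In particular,
$E^h$ divides $\det C$ in $\mfS$. Applying $\nu$ to $C=Z^{-1}F\vphi(Z)$
gives $v_p(\nu(\det C))=v_p(\det F)=h$. Hence $\det C/E^h$ has unit constant
term, and is a unit of $\mfS$. The entries of $E^rC^{-1}$ therefore lie in
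$\mfS[1/E]\cap\Bd=\mfS$.

\medskip\noindent
{\bf Step 3.} {\it $\bar Q\in GL_d(\ku^{\mrm{sep}})$, and hence
$Q\in GL_d(\WF)$.}

Each row of $\bar Q$ solves $(x_1^p,\dots,x_d^p)=(x_1,\dots,x_d)\bar C$.
These equations are \'etale over $\ku$ because $\det\bar C\ne0$. Thus the
columns of $\bar Q$ are $\Gp$-invariant vectors of
$\ku^{\mrm{sep}}\otimes T^\vee$. By \eqref{sat} they are independent over
$\ku$, the fixed field of $\Gp$. Invariant vectors that are independent over
the fixed field remain independent over the whole field, as one sees by
considering a shortest relation.

\medskip\noindent
{\bf Step 4.} {\it The Galois action.}

Let $B$ be a ring with $\mfO\subset B\subset\Bc$. By \eqref{QC},
$PB^d=\vphi(Q)B^d$. If $z\in B^d$ and $\vphi(Q)z\in A^d$, then
$(E\mft)^rz\in A^d$ by \eqref{inverse}, so $z\in A^d$ by
Lemma \ref{divide} (1). Hence
\begin{equation}\label{stable}
\vphi(Q)(A\cap B)^d=A^d\cap PB^d .
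\end{equation}
Take $B=\RK$. The left side is then an isomorphic image of
$\whR\otimes_{\vphi,\mfS}\mfM$, and the right side is $G$-stable. The
resulting action commutes with $\vphi$, and it is continuous by \eqref{Xg}.
The group $\Gp$ fixes $1\otimes\mfM$. The kernel of $G\to\hat G$ lies in
$\Gp$ and fixes $\whR$, so it acts trivially. We have obtained a
$(\vphi,\hat G)$-module $\hat\mfM(T)$.

For $x=Pz\in\mfM$, we have $\vphi(x)=PF\vphi(z)$. Lemma \ref{gu} (2) and
\eqref{QC} give
\[
g\cdot\vphi(x)-\vphi(x)=PF\bigl(g\vphi(z)-\vphi(z)\bigr)
\in\vphi(gu-u)\,\vphi(Q)(\Bc)^d .
\]
So $\hat\mfM(T)\in\Modc$. Finally, the $G$-equivariant map
$T\to\hat T(\hat\mfM(T))$ sends the chosen basis of $T$ to the rows of
$\vphi(Q)$. These form a basis by Step 3 and Lemma \ref{Lang}.
\end{proof}

This completes the proof of Theorem \ref{MT}.

\begin{remark}
For $B=\Bc$, equation \eqref{stable} reads
$A\otimes_{\vphi,\mfS}\mfM(T)\simeq(A\otimes T^\vee)\cap(\Bc\otimes_{K_0}D)$.
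The right side does not involve $f$ or $(\pi_n)$. This recovers the
independence theorems of \cite{Li4} (in the crystalline case) and
\cite[Section 3.6]{Oz2}.
\end{remark}

\section{Torsion representations and full faithfulness}\label{sec:tor}

This section is an application of Theorem \ref{MT2} (2).

\subsection{Statement}

Let $\Rept$ be the category of quotients $L'/L$, where $L\subset L'$ are
$G$-stable lattices in a crystalline representation with Hodge--Tate weights
in $[0,r]$. It is closed under finite direct sums and subquotients. Let
$u_f$ be the product, with multiplicities, of the monic irreducible factors
of $f$ in $W(\bar k)[u]$ of degree at most $e$, and put $n_f=\deg u_f$.

\begin{theorem}\label{FFT}
Restriction to $\Gp$ is fully faithful on $\Rept$ in each of the following
cases.
\begin{itemize}
\item[{\rm (a)}] $r=1$ and $v_p(a_1)>1$.
\item[{\rm (b)}] $gu\in uA$ for all $g\in G$, no iterate of $f$ vanishes at
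$\pi$, and $e(r-1)<n_f(p-1)/p$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{FFT}}

Put $\mu=\vphi(\mft)=E\mft$, so that $v_R(\bar\mu)=p/(p-1)$ and
$\vphi(\mu)=\vphi(E)\mu$. We quote \cite[Lemmas 2.3.1 and 2.3.2]{CL1}: the
element $\mu$ generates the ideal
$\{x\in A\mid\theta\vphi^n(x)=0\text{ for all }n\ge0\}$; we have
$gu-u=\mu z_g$ with $z_g\in A$; and $\nu(z_g)=0$ if $v_p(a_1)>1$. The next
lemma is a variant of the estimates in \cite[Section 4.6]{Oz2}.

\begin{lemma}\label{est}
Assume {\rm (a)} or {\rm (b)}, and let $g\in G$.

\noindent
$(1)$ $v_R(g\bar u/\bar u-1)\ge r/(p-1)$.

\noindent
$(2)$ $v_R(\bar x)>rp/(p-1)$ for every $x\in A\cap\vphi(gu-u)\Bc$.
\end{lemma}

\begin{proof}
For $x$ as in (2), Lemma \ref{divide} (1) gives
$x/\mu\in A\cap\vphi(z_g)\Bc$.

In case (a), assertion (1) follows from $p/(p-1)-1/e\ge1/(p-1)$, and (2)
follows from $\nu(x/\mu)=0$.

In case (b), no $\theta\vphi^n(u)$ vanishes, so the element $(gu-u)/u$ of
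$A$ lies in $\mu A$. This gives (1), since (b) forces $r<p$. It also gives
$x/\mu\in f(u)\Bc$. Applying Lemma \ref{divide} (1) to each irreducible
factor of $u_f$, we get $x\in\mu u_fA$. Hence
$v_R(\bar x)\ge p/(p-1)+n_f/e>rp/(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FFT}]
Let $\psi\colon T\to T'$ be a $\Gp$-equivariant homomorphism between objects
of $\Rept$. As in \cite{Oz1,Oz2}, we first reduce to irreducible $T$.

\medskip\noindent
{\bf Step 1.} We argue by induction on the length of $T$. Suppose that
$0\ne T_1\subsetneq T$ is $G$-stable. By induction, the graph $\Gamma$ of
$\psi|_{T_1}$ is $G$-stable. By induction again, the map
$T/T_1\to(T\oplus T')/\Gamma$, $x\mapsto(x,\psi(x))$, is $G$-equivariant.
So the graph of $\psi$ is $G$-stable, as required.

We may therefore assume that $T$ is irreducible. Then $pT=0$, and the wild
inertia group $I^{\mrm w}$ acts trivially on $T$. Writing $T'[p]=L'/L$, we
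embed $T'[p]$ in $L/pL$ by multiplication by $p$. So we may also assume that
$T'=L/pL$ with $L\in\Repc$. Let $Q$, $\rho$ and $X_g$ be the matrices
attached to $\hat\mfM(L)$, and let $\Psi$ be the matrix over $\mathbb F_p$
of the dual of $\psi$. Since $G=\Gp I^{\mrm w}$, it suffices to prove that
$\Psi\bar\rho(g)=\Psi$ for $g\in I^{\mrm w}$.

\medskip\noindent
{\bf Step 2.} The entries of $N=\Psi\bar Q$ lie in $R\cap\ku^{\mrm{sep}}$
and are fixed by the kernel of the action of $\Gp$ on $T$. As $T$ is tame,
they lie in $\bar k[\![y]\!]$, where $y^n=\bar u$ for some $n$ prime to $p$.
Let $g\in I^{\mrm w}$. The residue of $gy/y$ in $\bar k^\times$ is $1$,
because it is given by a continuous character of the pro-$p$ group
$I^{\mrm w}$. So $v_R(gy/y-1)=v_R(g\bar u/\bar u-1)$. By
Lemma \ref{est} (1), all entries of $g(N)-N$ have valuation greater than
$r/(p-1)$. Now \eqref{Xg} gives
\[
(\Psi\bar\rho(g)-\Psi)\,g(\vphi(\bar Q))
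=\vphi(N)(\bar X_g-I_d)-\vphi(g(N)-N).
\]
By this estimate and Lemma \ref{est} (2), all entries on the right have
valuation greater than $rp/(p-1)$. By \eqref{inverse}, those of
$g(\vphi(\bar Q))^{-1}$ have valuation at least $-rp/(p-1)$. So the entries
of $\Psi\bar\rho(g)-\Psi$ have positive valuation. They lie in
$\mathbb F_p$, and therefore vanish.
\end{proof}

\end{document}
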